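\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\frac12}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Motivic DT invariants of quantized toric threefolds]{Motivic Donaldson--Thomas invariants \\ of all quantized toric threefolds}
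\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the motivic Donaldson--Thomas invariants of a toric Calabi--Yau threefold change under its torus-invariant quantization. More generally, we consider any dimer model with a perfect matching, on a closed oriented surface of any genus, and vary the coefficients of its potential. The generating series is the product of a fixed series, whose coefficients are rational functions of $\LL^{1/2}$, and the series of twisted local systems on the surface. On the torus, the second factor is the jump at roots of unity that Cazzaniga, Morrison, Pym and Szendr\H oi found in three families of examples. We allow compact divisors, inconsistent dimer models and arbitrary slope stability, and the identities hold in the localized Grothendieck ring of varieties.
\end{abstract}

\maketitle

\section{Introduction}

Motivic Donaldson--Thomas (DT) invariants~\cite{BBS,KS} refine the numerical counts of objects in a 3-Calabi--Yau category to classes in a Grothendieck ring of varieties. The refinement is sensitive to deformations of the category. Cazzaniga, Morrison, Pym and Szendr\H oi~\cite{CMPS} measured this effect for quantizations of affine three-space, the conifold and the transversal $A_n$-singularity, each depending on a parameter $q\in\C^*$. In all three cases~\cite[Theorems 3.1, 3.5, 3.6]{CMPS}, the generating series is constant away from roots of unity, and at a primitive $r$th root it acquires the factor
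\begin{equation}\label{eq_jump}
\Exp\left((\LL-1)\frac{t^{r\delta}}{1-t^{r\delta}}\right),\qquad \delta=(1,\dots,1).
\end{equation}
Later work includes a count over finite fields for the quantum plane~\cite{H}, and the proof of the conjecture of~\cite{CMPS} on the homogenized Weyl algebra, in dimension two by Le~Bruyn~\cite{LB} and in general by Davison and P\u adurariu~\cite{DP}.

The three examples are toric, and their quivers with potential come from dimer models on the torus. Every Gorenstein affine toric threefold has a noncommutative crepant resolution of this kind~\cite{Br,Gu}, and its potential has a similar deformation. For $q=1$, there are product formulae for small resolutions~\cite{BBS,MMNS,MN}. When the resolution contains a compact divisor, the quiver is not symmetric and the invariants are much more complicated. They have been studied through attractor invariants~\cite{MP,X} and through torus localization of Hodge modules~\cite{De}, again for $q=1$.

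In this paper, we show that the dependence on $q$ is given by~\eqref{eq_jump} for \emph{every} toric Calabi--Yau threefold (Corollary~\ref{cor_toric}). The reason is topological. For a dimer model with a perfect matching on a closed oriented surface of any genus, the DT series is its generic value multiplied by the series of $q$-twisted local systems on the surface (Theorem~\ref{thm_main}). No consistency condition is needed, so the Jacobian algebra need not be noetherian or Calabi--Yau. We also give a formula for the generic value, which shows that its coefficients are rational functions of $\LL^\half$ (Theorem~\ref{thm_rational}). On the torus, it follows that the only BPS invariants that vary with $q$ are those of the dimension vectors $n\delta$, and that these jump by $(\LL-1)^2$ exactly when $q^n=1$ (Corollary~\ref{cor_stability}).

The proofs in~\cite{CMPS} split each module over a dimensionally reduced algebra into nilpotent and invertible summands. A general dimer model has no such splitting. Instead, we expand the exponential of each term of the potential as a sum over flags, and show by averaging that almost all configurations of flags cancel. The argument is a motivic adaptation of ideas from the representation theory of finite general linear groups and matrix monoids~\cite{Z,Ku}. The connection between localized dimer algebras and surface groups was used earlier by Davison~\cite{D} to study character varieties.

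Section~\ref{sec_prelim} fixes notation for dimer models and motivic functions. Section~\ref{sec_results} states the results and discusses their meaning and their limits, and Section~\ref{sec_proofs} contains the proofs.

\section{Preliminaries}\label{sec_prelim}

\subsection{Dimer quivers and their representations}

Let $\Sigma$ be a closed connected oriented surface of genus $g$. A \emph{dimer quiver} is a finite quiver $Q$ embedded in $\Sigma$ whose complement is a disjoint union of open discs, the \emph{faces}, each bounded by an oriented cycle. We write $V(Q)$, $E(Q)$ and $F(Q)$ for the sets of vertices, arrows and faces, and $w_f$ for the boundary cycle of a face $f$. Put $\epsilon_f=1$ if $w_f$ runs anticlockwise and $\epsilon_f=-1$ otherwise. Each arrow occurs exactly once in a positive face and exactly once in a negative face. Around each vertex, heads and tails of arrows alternate, and consecutive ones bound a \emph{corner} of a face. A \emph{perfect matching} is a set $I\subset E(Q)$ containing exactly one arrow of each face.

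For a dimension vector $\alpha\in\N^{V(Q)}$, let
\[
R(\alpha)=\bigoplus_{a\colon i\to j}\Hom(\C^{\alpha_i},\C^{\alpha_j}),\qquad G_\alpha=\prod_i\GL_{\alpha_i}.
\]
The Euler form is $\chi(\alpha,\beta)=\sum_i\alpha_i\beta_i-\sum_{a\colon i\to j}\alpha_i\beta_j$. Since as many arrows enter each vertex as leave it, the vector $\delta=(1,\dots,1)$ satisfies
\begin{equation}\label{eq_central}
\chi(\delta,\alpha)=\chi(\alpha,\delta)\quad\text{for all }\alpha.
\end{equation}

\subsection{Motivic classes and motivic functions}

We work in the ring
\[
\M=K_0(\mathrm{Var}_\C)\bigl[\LL^{\pm\half},\,(1-\LL^n)^{-1}\colon n\ge1\bigr],\qquad \LL=[\A^1].
\]
It maps to the ring of equivariant motives used in~\cite{CMPS}, so our identities hold there as well. It contains the ring of rational functions
\[
\Lambda=\Z\bigl[\LL^{\pm\half},\,(1-\LL^n)^{-1}\colon n\ge1\bigr].
\]
We need the plethystic exponential only over $\Lambda$, where it is given by
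\[
\Exp F(\LL^\half,t)=\exp\sum_{m\ge1}\frac1m F(\LL^{\frac m2},t^m).
\]

In the proofs we use varieties with exponentials, following~\cite[\S1.1]{CL}. Let $S$ be a variety over a field containing $\C$. Consider pairs $(X,h)$, where $X$ is an $S$-variety and $h$ is a regular function on $X$, modulo the scissor relations and the relation $(X\times\A^1,\mathrm{pr}_2)=0$. Pairs are multiplied by taking fibre products and adding the functions. Adjoining $\LL^{\pm\half}$ and all $(1-\LL^n)^{-1}$ gives the ring $\E(S)$ of \emph{motivic functions} on $S$. We write $\psi(h)$ for the class of $(S,h)$, and denote pushforward by a summation sign. We use three facts.
\begin{itemize}
\item[(M1)] A motivic function on $S$ is zero if its restriction to the residue field of every point of $S$ is zero~\cite[Lemma 1.1.8]{CL}. The proof, by spreading out and noetherian induction, is unaffected by localization.
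\item[(M2)] If $\ell$ is a nonzero linear form on a vector space $V$, then $\sum_{v\in V}\psi(\ell(v))=0$.
\item[(M3)] The map $\M\to\E(\operatorname{Spec}\C)$ is injective. Indeed, it has the $\M$-linear retraction $(X,h)\mapsto[h^{-1}(0)]-[h^{-1}(1)]$.
\end{itemize}
By (M1), a sum may be computed fibre by fibre, provided that the computation is valid over every field containing $\C$. We do this throughout.

\subsection{Statement of the problem}

For coefficients $c\in(\C^*)^{F(Q)}$, put
\[
W_c=\sum_{f\in F(Q)}\epsilon_f\,c_f\,w_f,\qquad q=q(c)=\prod_{f\in F(Q)}c_f^{-\epsilon_f}.
\]
The usual dimer potential $W_1$ has all $c_f=1$. The potentials $xyz-q\,xzy$ and $a_1b_1a_2b_2-q\,a_1b_2a_2b_1$ of~\cite{CMPS} are examples on the torus. So are the deformed potentials on the cyclic quiver with loops, where our $q$ is the product above, taken over all the terms.

Suppose that $Q$ has a perfect matching $I$, as every consistent dimer model on the torus does. Then $I$ is a cut of $(Q,W_c)$. Let $R_{c,I}(\alpha)$ be the variety of $\alpha$-dimensional representations of $Q\setminus I$ satisfying $\partial W_c/\partial a=0$ for all $a\in I$, and let $d_I(\alpha)=\sum_{(a\colon i\to j)\in I}\alpha_i\alpha_j$. By dimensional reduction~\cite[Prop.~1.7]{MMNS} (see also~\cite{NP}), the universal DT series, defined in~\cite{CMPS} by motivic vanishing cycles, is
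\begin{equation}\label{eq_dimred}
U_{Q,W_c}(t)=\sum_\alpha(-\LL^\half)^{\chi(\alpha,\alpha)+2d_I(\alpha)}\frac{[R_{c,I}(\alpha)]}{[G_\alpha]}\,t^\alpha .
\end{equation}
We regard it as a series over $\M$. The problem is to determine its dependence on $c$.

\section{Results and interpretations}\label{sec_results}

\subsection{Deformations of a dimer potential}

For $q\in\C^*$, define
\[
R_{g,q}(n)=\Bigl\{(A_1,B_1,\dots,A_g,B_g)\in\GL_n^{2g}\ \Big|\ \prod_{i=1}^gA_iB_iA_i^{-1}B_i^{-1}=q\cdot\mathrm{id}\Bigr\},
\]
and form the series of $q$-twisted local systems on $\Sigma$,
\[
Z_{g,q}(T)=\sum_{n\ge0}\LL^{(1-g)n^2}\frac{[R_{g,q}(n)]}{[\GL_n]}\,T^n .
\]
Taking determinants shows that $R_{g,q}(n)$ is empty unless $q^n=1$. In particular, $Z_{g,q}=1$ if $q$ is not a root of unity.

\begin{theorem}\label{thm_main}
Let $Q$ be a dimer quiver with a perfect matching on a surface of genus $g$. There is a series $U_Q^{\gen}(t)$ over $\M$ such that, for all $c\in(\C^*)^{F(Q)}$,
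\[
U_{Q,W_c}(t)=U_Q^{\gen}(t)\cdot Z_{g,q(c)}(t^\delta).
\]
\end{theorem}

The generic series is given by formula~\eqref{eq_gen} below, as a ratio of two counts of flags. We reduce these counts to structure constants of Hecke algebras, and obtain the following.

\begin{theorem}\label{thm_rational}
In every genus, the coefficients of $U_Q^{\gen}(t)$ lie in $\Lambda$.
\end{theorem}

\subsection{Toric threefolds}

On the torus, the second factor is an infinite product.

\begin{corollary}\label{cor_toric}
Let $Q$ be a dimer quiver with a perfect matching on the torus. If $q=q(c)$ is a primitive $r$th root of unity, then
\[
U_{Q,W_c}(t)=U_Q^{\gen}(t)\cdot\Exp\left((\LL-1)\frac{t^{r\delta}}{1-t^{r\delta}}\right).
\]
For every $c$, the coefficients of $U_{Q,W_c}$ lie in $\Lambda$, and
\[
U_{Q,W_c}(t)=U_{Q,W_1}(t)\prod_{n\ge1,\ q^n\ne1}\frac{1-\LL\,t^{n\delta}}{1-t^{n\delta}}.
\]
\end{corollary}

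Thus any formula for a commutative toric threefold gives one for all of its quantizations $W_c$. For example, the series $\Exp\bigl(\frac{\LL^2}{\LL-1}\frac{t}{1-t}\bigr)$ of affine three-space~\cite{BBS} gives back~\cite[Theorem~3.1]{CMPS}, because $\LL^2-(\LL-1)^2=2\LL-1$.

\subsection{Stability conditions}

Choose $\theta\in\mathbb{R}^{V(Q)}$, and let $\mu(\alpha)=\theta\cdot\alpha/\sum_i\alpha_i$. With respect to the product
\[
t^\alpha\circ t^\beta=(-\LL^\half)^{\chi(\alpha,\beta)-\chi(\beta,\alpha)}\,t^{\alpha+\beta},
\]
a series with constant term $1$ is uniquely a product, in order of decreasing $\mu$, of series of the form $1+\sum_{\mu(\alpha)=\mu}u_\alpha t^\alpha$. By the wall-crossing formula~\cite{KS,Moz,N}, the factors $U_c^\mu$ of $U_{Q,W_c}$ are the DT series of semistable modules. Let $U^\mu_\gen$ be the factors of $U_Q^\gen$. If $g=1$ and $\chi$ is symmetric on the vectors of slope $\mu$, define the BPS invariants $\Omega_\alpha(c)\in\Lambda$ by
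\[
U_c^\mu=\Exp\Bigl(\sum_{\mu(\alpha)=\mu}\frac{\Omega_\alpha(c)}{\LL-1}\,t^\alpha\Bigr).
\]

\begin{corollary}\label{cor_stability}
For every $\theta$ and every genus, $U_c^\mu=U_\gen^\mu$ if $\mu\ne\mu(\delta)$, and $U_c^\mu=U_\gen^\mu\cdot Z_{g,q}(t^\delta)$ if $\mu=\mu(\delta)$. On the torus,
\[
\Omega_\alpha(c)=\begin{cases}\Omega_\alpha(1)-(\LL-1)^2&\text{if $\alpha=n\delta$ and $q^n\ne1$,}\\ \Omega_\alpha(1)&\text{otherwise.}\end{cases}
\]
\end{corollary}

\subsection{Interpretations}

\subsubsection{The Poisson structure}

In the examples of~\cite{CMPS}, the generic invariants are related to the zero locus of the Poisson structure being quantized. Corollary~\ref{cor_stability} fits this picture. Let $Y$ be a smooth toric Calabi--Yau threefold, and let $h$ be the character vanishing to order one on each toric divisor. The volume form turns $dh$ into a torus-invariant Poisson structure, and
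\[
[h^{-1}(0)]-[h^{-1}(1)]=[Y]-(\LL-1)^3-(\LL-1)^2=[Y]-\LL(\LL-1)^2 .
\]
In our normalization, the invariant attached to points of $Y$ in~\cite{BBS,MP} is $\LL^{-1}[Y]$. Subtracting $(\LL-1)^2$ therefore replaces $[Y]$ by $[h^{-1}(0)]-[h^{-1}(1)]$, which is, up to normalization, the virtual motive of $\{dh=0\}$. For local $\mathbb{P}^2$, it turns the class $\LL^2+\LL+1$ of the plane into the class $3\LL$ of a triangle of lines.

\subsubsection{Surfaces of higher genus}

At a primitive $r$th root of unity, the first nonconstant term of $Z_{g,q}$ comes from the twisted character variety of rank $r$. For $g\ge2$ we do not evaluate $Z_{g,q}$ in $\M$. However, the method of Hausel and Rodriguez-Villegas~\cite{HRV} gives its Hodge--Deligne realization. For a partition $\lambda$ with hook lengths $h(s)$, put
\[
\mathcal H_\lambda(\LL)=\LL^{-\sum_i(i-\half)\lambda_i}\prod_{s\in\lambda}(\LL^{h(s)}-1),
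\qquad
\sum_\lambda\mathcal H_\lambda(\LL)^{2g-2}\,T^{|\lambda|}=\Exp\Bigl(\sum_{n\ge1}\eta_n(\LL)T^n\Bigr).
\]

\begin{proposition}\label{prop_E}
The series $Z_{g,q}(T)$ has the same Hodge--Deligne realization as
\[
\Exp\Bigl((\LL-1)\sum_{n\ge1,\ q^n=1}\eta_n(\LL)\,T^n\Bigr).
\]
\end{proposition}

\subsubsection{The role of the perfect matching}

Theorem~\ref{thm_main} fails without this hypothesis, if $U_{Q,W}$ is defined by vanishing cycles. The potential
\[
W=x+y+uzw-q\,uxy-z-w
\]
comes from a one-vertex dimer quiver on the sphere with no perfect matching. In dimension one, all critical points have $u\ne0$. On this open set, translating and rescaling $x,y,z,w$ by functions of $u$ brings $W$ to the form $(q^{-1}-1)/u+xy+zw$. The coefficient of $t$ in $U_{Q,W}$ is therefore $0$ for $q\ne1$ and $1$ for $q=1$. The coefficient of $T$ in $Z_{0,1}$, on the other hand, is $\LL/(\LL-1)$.

\section{Proofs}\label{sec_proofs}

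The argument is suggested by the following picture over a finite field. A character of $\GL_n$ is induced from a unipotent part and a complementary part. Only the complementary part detects scalar matrices, and it is killed by averaging over the pointwise stabilizer of a hyperplane. We construct the corresponding factorization of $\psi(c\Tr)$ directly, without using characters.

\subsection{Class functions}

A \emph{class function} $\phi$ assigns a motivic function $\phi(V,x)\in\E(S)$ to each vector bundle $V$ with an automorphism $x$ over a variety $S$, compatibly with isomorphisms and pullback. We write $\phi(V)$ or $\phi(x)$ when no confusion can arise. Class functions form an associative algebra under the Hall product
\[
(\phi*\phi')(V,x)=\sum_{U\subset V,\ xU=U}\phi(U)\,\phi'(V/U),
\]
where the sum is over a closed subvariety of the Grassmannians of $V$. A class function taking the value $1$ on the zero space is invertible. The formula $(\sigma\phi)(V)=\LL^{\dim V}\phi(V)$ defines an algebra automorphism $\sigma$. The basic examples are the constant function $\one$ and, for $c\in\C^*$, the function $e_c(x)=\psi(c\Tr x)$.

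A \emph{partial automorphism} over a field $K\supset\C$ is a triple $(V,H,y)$, where $H\subset V$ is a hyperplane and $y\colon H\to V$ is an injective linear map. Put
\[
H_0=V,\qquad H_{j+1}=\{u\in H\mid yu\in H_j\}.
\]
If $H=\ker\xi$ and $x$ is any endomorphism extending $y$, then $H_j=\bigcap_{i<j}\ker(\xi x^i)$. Hence the dimension of $H_j$ drops by one at each step until the chain stabilizes, at $H_k=N$ say. We call $k\ge1$ the \emph{index} and $N$ the \emph{core}. The core is the largest $y$-stable subspace of $H$, and $y$ is an automorphism of it.

Choose $e\in H_{k-1}\setminus N$ and write $z^i$ for $y^ie$, where $0\le i<k$. This gives the normal form
\begin{equation}\label{eq_normal}
V=N\oplus K[z]_{<k},\qquad H_j=N\oplus K[z]_{<k-j}\quad(0\le j\le k),
\end{equation}
in which $y$ acts on $K[z]_{<k-1}$ as multiplication by $z$. The endomorphisms extending $y$ are given by $x(z^{k-1})=(\nu,\,z^k-p(z))$, with $\nu\in N$ and $p$ monic of degree $k$. Such an $x$ is invertible if and only if $p(0)\ne0$. Its trace is $\Tr(y|_N)-p_{k-1}$, where $p_{k-1}$ is the coefficient of $z^{k-1}$ in $p$.

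\begin{definition}
A class function $\phi$ has \emph{symbol} $s(\lambda)=\sum_{k\ge0}s_k\lambda^k\in1+\lambda\Lambda[[\lambda]]$ if, for every partial automorphism $(V,H,y)$ with index $k$ and core $N$,
\begin{equation}\label{eq_symbol}
\LL^{-\dim V}\sum_{x\in\GL(V),\ x|_H=y}\phi(x)=s_k\,\phi(N).
\end{equation}
\end{definition}

For $\phi=\one$, the normal form gives $s_k=1-\LL^{-1}$ for all $k\ge1$. For $\phi=e_c$, it gives $s_k=\LL^{-k}\sum_{p(0)\ne0}\psi(-cp_{k-1})$. By (M2), this is $-\LL^{-1}$ for $k=1$ and zero for $k\ge2$. Therefore
\begin{equation}\label{eq_basic}
\one\text{ has symbol }\frac{1-\LL^{-1}\lambda}{1-\lambda},\qquad e_c\text{ has symbol }1-\LL^{-1}\lambda .
\end{equation}
The second symbol does not depend on $c$.

\begin{lemma}\label{lem_product}
If $\phi$ and $\phi'$ have symbols $s$ and $s'$, then $\phi*\phi'$ has symbol $ss'$.
\end{lemma}

\begin{proof}
Let $n=\dim V$. We must sum $\LL^{-n}\phi(U)\phi'(V/U)$ over pairs $(x,U)$, where $x$ is an automorphism extending $y$ and $xU=U$.

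Suppose first that $U\subset H$. Then $U$ is a $y$-stable subspace of $N$, and $(V/U,H/U,y)$ is a partial automorphism with index $k$ and core $N/U$. Each of its invertible extensions lifts to an affine space of dimension $\dim U$ of choices for $x$. These pairs therefore contribute
\[
\sum_{U\subset N,\ yU=U}\phi(U)\,s'_k\,\phi'(N/U)=s'_k\,(\phi*\phi')(N).
\]

Now suppose that $U\not\subset H$. Then $y(U\cap H)\subset U$, and $(U,U\cap H,y)$ is a partial automorphism with core $N'=U\cap N$ and some index $1\le j\le k$. Since $V=U+H$, an extension of $y$ preserving $U$ is the same as an extension of $y|_{U\cap H}$ to an endomorphism of $U$. The induced endomorphism $y_U$ of $V/U\cong H/(U\cap H)$ depends only on $U$, and must be invertible. Summing over $x$ gives
\[
s_j\,\phi(N')\cdot\LL^{-\dim V/U}\,\phi'(y_U).
\]
We claim that, for fixed $N'$ and $j$, the sum of $\LL^{-\dim V/U}\phi'(y_U)$ over these subspaces $U$ is $s'_{k-j}\phi'(N/N')$. Granting this, the pairs with a given $j$ contribute $s_js'_{k-j}(\phi*\phi')(N)$, and the lemma follows.

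To prove the claim, pass to the quotient by $N'$, so that we may assume $N'=0$. Then $U$ has a basis $u,yu,\dots,y^{j-1}u$, where $u$ spans $U\cap H_{j-1}$ and $u\notin H_j$. In the normal form~\eqref{eq_normal}, there is a unique such $u=(\nu,p)$ with $\nu\in N$ and $p$ monic of degree $k-j$. Conversely, every such pair $(\nu,p)$ gives a subspace $U\not\subset H$ with $y(U\cap H)\subset U$, of index $j$ and with zero core. The subspace $H_j$ is a complement to $U$, and we identify it with $V/U$.

If $j=k$, then $y_U=y|_N$ for all $\nu\in N$, so the sum is $\phi'(N)$. If $j<k$, then $y_U$ agrees with $y$ on $H_{j+1}$ and sends $z^{k-j-1}$ to $(-\nu,\,z^{k-j}-p)$. Thus $y_U$ runs once through the extensions of the partial automorphism $(H_j,H_{j+1},y)$, which has index $k-j$ and core $N$. The claim is then~\eqref{eq_symbol} for $\phi'$.
\end{proof}

Define a class function $\Theta$ by $\Theta(0)=1$ and $\sigma\Theta=\one*\Theta$. In dimension $n>0$, this equation expresses $(\LL^n-1)\Theta$ in terms of values in lower dimensions, so it has a unique solution. Put
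\[
\Gamma_c=e_c*\Theta .
\]

\begin{lemma}\label{lem_cusp}
For every partial automorphism $(V,H,y)$, we have
\[
\sum_{x\in\GL(V),\ x|_H=y}\Gamma_c(x)=0 .
\]
\end{lemma}

\begin{proof}
The assertion is that $\Gamma_c$ has symbol $1$. By~\eqref{eq_basic} and Lemma~\ref{lem_product}, it suffices to show that $\Theta$ has symbol $(1-\LL^{-1}\lambda)^{-1}$.

We check~\eqref{eq_symbol} by induction on $n=\dim V$. Write its left side, for $\phi=\Theta$, as $\LL^{-k}\Theta(N)+D$. Now run the proof of Lemma~\ref{lem_product} for $\one*\Theta$. It uses the property~\eqref{eq_symbol} of the second factor only in dimensions below $n$, except in the single term $U=0$. The product of the two symbols is $(1-\lambda)^{-1}$. Hence the left side of~\eqref{eq_symbol} for $\one*\Theta$ equals
\[
(\one*\Theta)(N)+D=\LL^{n-k}\Theta(N)+D .
\]
Since $\one*\Theta=\sigma\Theta$, it also equals $\LL^n(\LL^{-k}\Theta(N)+D)$. Thus $(\LL^n-1)D=0$, and so $D=0$.
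\end{proof}

\subsection{Expanding a face}

Let $M$ be a representation of $Q$ and let $f$ be a face. Reading $M$ along $w_f$ gives a representation $M_f$ of the cyclic quiver whose vertices are the corners of $f$. A subrepresentation of $M_f$ consists of one subspace for each corner; different corners at the same vertex of $Q$ may carry different subspaces.

Call a representation \emph{invertible} if all its arrows are isomorphisms. An invertible subrepresentation $U\subset M_f$ has the same dimension $\rk U$ at each corner, and its holonomy around $f$ is well defined up to conjugacy. We write $\Gamma_c(U)$ for the value of $\Gamma_c$ on this holonomy. Put
\[
b(M_f)=\sum_{k\ge0}\ \sum_{0\subsetneq U_1\subsetneq\dots\subsetneq U_k\subset M_f}\ \prod_{j=1}^k\frac1{\LL^{-\rk U_j}-1},
\]
where the inner sum is over chains of invertible subrepresentations.

\begin{lemma}\label{lem_face}
For $c\in\C^*$, there is an equality of motivic functions on $R(\alpha)$,
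\[
\psi(c\Tr w_f)=\sum_{U_0\subset M_f\ \mathrm{invertible}}\Gamma_c(U_0)\,b(M_f/U_0).
\]
\end{lemma}

\begin{proof}
Let $\Xi=(\sigma\Theta)^{-1}=\Theta^{-1}*\one^{-1}$. Then $\Xi*\one=\Theta^{-1}=\sigma^{-1}\Xi$. For $V\ne0$, this says that $(\LL^{-\dim V}-1)\,\Xi(V)$ is the sum of $\Xi(U)$ over the proper invariant subspaces $U$. Iterating, we find that $(\Xi*\one)(V)$ is the sum of $\prod_j(\LL^{-\dim U_j}-1)^{-1}$ over all chains $0\subsetneq U_1\subsetneq\dots\subsetneq U_k\subset V$ of invariant subspaces.

Fix a corner of $f$, and let $V$ be the summand on which the holonomy at this corner is invertible in its Fitting decomposition. Then $\psi(c\Tr w_f)=e_c(V)$. The invariant subspaces of $V$ correspond bijectively to the invertible subrepresentations of $M_f$. Those containing a given $U_0$ correspond to the invertible subrepresentations of $M_f/U_0$. The lemma is therefore the identity $e_c=\Gamma_c*(\Xi*\one)$, evaluated on $V$.
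\end{proof}

\subsection{The factorization}

For a set of arrows $S$, let $R^S(\alpha)\subset R(\alpha)$ be the locus where all arrows in $S$ are isomorphisms. For a motivic function $\Phi$ of representations, write
\[
\langle\Phi\rangle^S=\sum_\alpha\frac{(-\LL^\half)^{\chi(\alpha,\alpha)}}{[G_\alpha]}\Bigl(\sum_{M\in R^S(\alpha)}\Phi(M)\Bigr)t^\alpha .
\]
Define three series with constant term $1$:
\[
A^S_c=\bigl\langle\psi(\Tr W_c)\bigr\rangle^S,\qquad
B^S=\Bigl\langle\prod_fb(M_f)\Bigr\rangle^S,\qquad
C_c=\Bigl\langle\prod_f\Gamma_{\epsilon_fc_f}(M_f)\Bigr\rangle^{E(Q)} .
\]
The series $B^S$ is independent of $c$, and $C_c$ is independent of $S$.

\begin{proposition}\label{prop_factor}
For all $S$ and $c$, we have $A_c^S=C_c\cdot B^S$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem_face} to every face, and expand $b$. The sum of $\psi(\Tr W_c)$ over $R^S(\alpha)$ becomes a sum over representations $M\in R^S(\alpha)$ together with a chain
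\[
U^f_0\subsetneq U^f_1\subsetneq\dots\subsetneq U^f_{k_f}\subset M_f
\]
of invertible subrepresentations for each face. The summand is
\[
\Phi=\prod_f\Gamma_{\epsilon_fc_f}(U_0^f),
\]
multiplied by a constant depending only on the ranks. The chains give a flag at every corner. For an arrow $a\colon i\to j$ with faces $f^+$ and $f^-$, let $F^+_\bullet$ and $F^-_\bullet$ be the flags in $M_i$ at the two corners adjacent to the tail of $a$. Call $a$ \emph{balanced} if $F_0^+=F_0^-$.

\smallskip
\emph{Step 1. Configurations with an unbalanced arrow contribute zero.}
Balance is a condition on the flags alone. Order the arrows, and consider the locus where $a$ is the first unbalanced one. By (M1), we may fix all the flags and all the arrows except $a$, over a field $K$. The remaining variable $x=M_a$ runs over the variety $X$ of linear maps that carry each $F^\pm_m$ isomorphically onto the prescribed subspace at the head of $a$, and that are invertible if $a\in S$. We must show that $\sum_{x\in X}\Phi(x)=0$.

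By symmetry between the two faces, assume that $F_0^+\not\subset F_0^-$. Append $M_i$ to the flag $F^-_\bullet$, and let $l\ge1$ be minimal with $F^+_0\subset F^-_l$. Choose a linear form $\xi$ on $M_i$ that vanishes on $F^-_{l-1}$ but not on $F^+_0$, and put
\[
P=\{\,1+v\otimes\xi\mid v\in F_0^+,\ \xi(v)\ne-1\,\}\subset\GL(M_i).
\]
An element of $P$ preserves every subspace containing $F_0^+$. In particular, it preserves all the $F^+_m$, and the $F^-_m$ with $m\ge l$. It acts as the identity on $F^-_m$ for $m<l$, and so on $F_0^-$. It follows that $(x,p)\mapsto(xp,p)$ is an automorphism of $X\times P$, whence
\[
[P]\sum_{x\in X}\Phi(x)=\sum_{x\in X}\sum_{p\in P}\Phi(xp).
\]
Replacing $x$ by $xp$ changes only the factor of $\Phi$ belonging to $f^+$. Since $a$ occurs once in that face, the holonomy $h$ on $F_0^+$ is replaced by $h\circ p|_{F_0^+}$. As $p$ varies, this runs once through the automorphisms of $F_0^+$ that agree with $h$ on the hyperplane $F_0^+\cap\ker\xi$. The inner sum vanishes by Lemma~\ref{lem_cusp}. Since $[P]=\LL^{\dim F_0^+-1}(\LL-1)$ is invertible, Step~1 follows.

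\smallskip
\emph{Step 2. The balanced configurations.}
If $a$ is balanced, then the two subspaces $U_0^{f^\pm}$ also agree at the head of $a$, because they are the images of $F_0^+=F_0^-$. The corners at a vertex $i$ form a single cycle, in which neighbours are separated by the head or tail of an arrow. So if all arrows are balanced, the $U_0^f$ give the same subspace $M'_i\subset M_i$ at all corners of $i$.

These subspaces form an invertible subrepresentation $M'\subset M$. Its dimension vector is $n\delta$ for some $n$, because $Q$ is connected. Conversely, every invertible subrepresentation gives a balanced choice of the $U^f_0$. Summing over the other members of the chains, we obtain
\[
\sum_{M\in R^S(\alpha)}\psi(\Tr W_c)=\sum_{M\in R^S(\alpha)}\ \sum_{M'\subset M\ \mathrm{invertible}}\ \prod_f\Gamma_{\epsilon_fc_f}(M'_f)\,b\bigl((M/M')_f\bigr).
\]

An arrow is invertible on $M$ if and only if it is invertible on $M/M'$. Put $\beta=\alpha-n\delta$. The subspaces $M'_i$ vary in a product of Grassmannians. Once they are fixed, the representations $M$ with given $M'$ and $M/M'$ form an affine space of dimension $\sum_{a\colon i\to j}n\beta_i$. Together these choices contribute the factor
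\[
\frac{[G_\alpha]}{[G_{n\delta}][G_\beta]}\,\LL^{-\chi(\beta,n\delta)} .
\]
By~\eqref{eq_central}, we have $\chi(\alpha,\alpha)-2\chi(\beta,n\delta)=\chi(n\delta,n\delta)+\chi(\beta,\beta)$. This gives the stated product.
\end{proof}

\subsection{Twisted local systems}

We now prove Theorem~\ref{thm_main}. Let $I$ be a perfect matching. The function $\Tr W_c$ is linear in the arrows of $I$. Summing over these arrows by (M2) imposes the relations $\partial W_c/\partial a=0$ for $a\in I$, and produces the factor $\LL^{d_I(\alpha)}$. Comparing with~\eqref{eq_dimred}, we find
\[
A_c^{\varnothing}=U_{Q,W_c}.
\]

Next take $S=E(Q)\setminus I$. Deleting the arrows of $I$ merges the faces in pairs, and gives a cell decomposition of $\Sigma$ with one-skeleton $Q\setminus I$. This graph is thus connected, and only the dimension vectors $n\delta$ occur in $A_c^S$. Since $2|I|=|F(Q)|$, we have
\[
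\chi(n\delta,n\delta)+2d_I(n\delta)=n^2\bigl(|V(Q)|-|E(Q)|+|F(Q)|\bigr)=(2-2g)n^2 .
\]
On invertible representations of $Q\setminus I$, the relation for an arrow $a\in I$ with faces $f^\pm$ says that the holonomy around the merged cell is the scalar $c_{f^-}/c_{f^+}$.

Trivializing along a spanning tree of $Q\setminus I$ splits off a factor $\GL_n^{|V(Q)|-1}$ and leaves a cell decomposition with one vertex. Whenever an edge separates two distinct cells, we can use one of their relations to eliminate it. This merges the two cells and multiplies their scalars. We end with one cell, $2g$ loops, and the relation that the boundary word equals $q(c)$. By the classification of surfaces, a change of free generators takes this word to the standard product of commutators. The variety of solutions is therefore isomorphic to $\GL_n^{|V(Q)|-1}\times R_{g,q}(n)$, and
\[
A_c^{E(Q)\setminus I}=Z_{g,q}(t^\delta).
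\]

Apply Proposition~\ref{prop_factor} to these two choices of $S$, and eliminate $C_c$. We obtain $U_{Q,W_c}=U^\gen_Q\cdot Z_{g,q}(t^\delta)$, where
\begin{equation}\label{eq_gen}
U_Q^\gen=B^{\varnothing}\big/B^{E(Q)\setminus I}
\end{equation}
is independent of $c$. All the series in this identity are defined over $\M$, so it holds over $\M$ by (M3). \qed

\subsection{The generic series}

To prove Theorem~\ref{thm_rational}, it suffices by~\eqref{eq_gen} to show that $B^S$ has coefficients in $\Lambda$. Each coefficient is a $\Lambda$-linear combination of classes of varieties $Y$ of the following kind. A point of $Y$ consists of a flag of a given type at each corner and a linear map for each arrow. In each of its two faces, the map must carry the flag at its tail into the flag at its head. It must also induce isomorphisms on certain specified graded pieces, whose dimensions match.

For a linear map $u$, the $q$-binomial theorem gives
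\[
\sum_{D\subset\ker u}(-1)^{\dim D}\,\LL^{\binom{\dim D}2}=\begin{cases}1&\text{if $u$ is injective,}\\0&\text{otherwise.}\end{cases}
\]
Apply this to each of the specified graded pieces. The subspaces $D$ refine the flag at the tail of the arrow. Each corner is adjacent to exactly one tail, so there is still a single flag at each corner. Thus $[Y]$ is a $\Z[\LL]$-linear combination of classes of varieties $Y'$ of flags and linear maps, in which the only conditions on an arrow $x$ have the form $x(F)\subset F'$. Here $F$ and $F'$ are members of the flags at its tail and head in one of its faces.

Any two flags admit a common adapted basis. Hence the admissible maps $x$ form a vector space whose dimension depends only on the relative position of the two flags at the tail and that of the two flags at the head. Stratifying by these positions expresses $[Y']$ as a sum of terms $\LL^e\prod_i[Y_i]$. The variety $Y_i$ parametrizes cyclic sequences of flags at the vertex $i$, with prescribed relative positions of neighbours.

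It remains to show that $[Y_i]\in\Lambda$. Completing the flags multiplies the class by a product of classes of flag varieties, which is a unit of $\Lambda$. After stratifying again, we may assume that the flags are complete, with relative positions $w_1,\dots,w_m$ in a symmetric group. Let $T_w$ be the characteristic function of the pairs of flags in position $w$. By the Bruhat decomposition and (M1), these satisfy the Hecke relations under convolution: for a simple reflection $s$,
\[
T_sT_w=T_{sw}\ \text{ if }\ell(sw)>\ell(w),\qquad T_s^2=(\LL-1)T_s+\LL\,T_1 .
\]
Therefore $T_{w_1}\cdots T_{w_m}$ is a $\Z[\LL]$-linear combination of the $T_w$. The class $[Y_i]$ is its coefficient of $T_1$ times the class of the flag variety, and so lies in $\Z[\LL]$. \qed

\subsection{The torus, and stability}

Let $q$ be a primitive $r$th root of unity. The value of $Z_{1,q}$ appears in~\cite[\S4.2.1]{CMPS}; we include a short derivation.

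Over any field, a conjugacy class in $\GL_n$ is determined by its invariant factors $d_m=p_mp_{m+1}\cdots$, where the $p_m$ are monic polynomials with $p_m(0)\ne0$ and $\sum_mm\deg p_m=n$. A matrix $A$ is conjugate to $qA$ if and only if every $p_m$ is a polynomial in $z^r$. Let $P_n$ be the variety of such sequences $p=(p_m)$, and let $A_p$ be the associated rational canonical form. Consider the two maps to $\GL_n$ given by
\[
R_{1,q}(n)\ni(A,B)\mapsto A,\qquad \GL_n\times P_n\ni(h,p)\mapsto hA_ph^{-1}.
\]
Over any point $A$, both fibres are isomorphic to the centralizer of $A$ if $A$ is conjugate to $qA$, and both are empty otherwise. By (M1), $[R_{1,q}(n)]=[\GL_n][P_n]$. Monic polynomials with nonzero constant term have generating series $(1-T)/(1-\LL T)$, so
\[
Z_{1,q}(T)=\prod_{m\ge1}\frac{1-T^{rm}}{1-\LL T^{rm}}=\Exp\left((\LL-1)\frac{T^r}{1-T^r}\right).
\]
Together with Theorems~\ref{thm_main} and~\ref{thm_rational}, this proves Corollary~\ref{cor_toric}.

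By~\eqref{eq_central}, the series $Z_{g,q}(t^\delta)$ is central for the product $\circ$, and multiplication by it agrees with ordinary multiplication. Its nonconstant terms have slope $\mu(\delta)$. We can therefore absorb it into the factor of $U^\gen_Q$ of that slope. Uniqueness of the ordered factorization gives the first assertion of Corollary~\ref{cor_stability}, and the formula for $Z_{1,q}$ gives the second. \qed

\subsection{Higher genus}

Finally, we prove Proposition~\ref{prop_E}, following~\cite{HRV}. We may assume that $q$ is a primitive $r$th root of unity. Let $p$ be a prime power with $p\equiv1\pmod r$, and let $q$ also denote a primitive $r$th root of unity in $\F_p$. For $G=\GL_n(\F_p)$, the Frobenius formula reads
\[
\frac{|R_{g,q}(n)(\F_p)|}{|G|}=\sum_{\pi}\omega_\pi(q)\Bigl(\frac{|G|}{\dim\pi}\Bigr)^{2g-2},
\]
where $\pi$ runs over the irreducible representations of $G$ and $\omega_\pi$ is the central character.

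By Green's classification~\cite{Gr}, such a $\pi$ assigns a partition $\lambda_\rho$ to each Frobenius orbit $\rho$ of size $d$ of characters $\vartheta_\rho$ of $\F_{p^d}^*$, for all $d\ge1$. Here $n=\sum_\rho|\rho|\,|\lambda_\rho|$, and
\[
p^{-n^2/2}\frac{|G|}{\dim\pi}=\prod_\rho\mathcal H_{\lambda_\rho}(p^{|\rho|}),\qquad\omega_\pi(q)=\prod_\rho\vartheta_\rho(q)^{|\lambda_\rho|}.
\]
The point count of $Z_{g,q}$ is thus a product over $\rho$, with logarithm
\[
\sum_\rho\sum_{k,n\ge1}\frac{\eta_n(p^{k|\rho|})}{k}\,\vartheta_\rho(q)^{kn}\,T^{kn|\rho|}
=\sum_{m,n\ge1}\frac{\eta_n(p^m)\,T^{mn}}m\sum_{\vartheta\colon\F_{p^m}^*\to\C^*}\vartheta(q^n).
\]
The equality groups the characters of $\F_{p^m}^*$ by Frobenius orbits: those in an orbit of size $d$ are pulled back from $\F^*_{p^d}$ by the norm. The innermost sum is $p^m-1$ if $q^n=1$ and zero otherwise. So the point count is the series in Proposition~\ref{prop_E}, evaluated at $\LL=p$. In particular, $R_{g,q}(n)$ has polynomial count. By Katz's theorem~\cite[Appendix]{HRV}, the counting polynomial of such a variety gives its Hodge--Deligne polynomial. \qed

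\end{document}
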